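\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Zu{{\mathbf u}}
\newcommand\Zv{{\mathbf v}}
\newcommand\Zw{{\mathbf w}}
\newcommand\Zx{{\mathbf x}}
\newcommand\Zy{{\mathbf y}}
\newcommand\Zz{{\mathbf z}}
\newcommand\ints{{\mathbb Z}}
\newcommand\cx{{\mathbb C}}
\newcommand\pmat[1]{\begin{pmatrix} #1 \end{pmatrix}}

\title{Generalized Petersen graphs with simple eigenvalue 1:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every generalized Petersen graph has $1$ as an eigenvalue. Guo and Mohar
classified the graphs for which this eigenvalue is simple, using a theorem of
Conway and Jones on sums of cosines. We give a short proof that needs only
linear algebra and the fact that a sequence of integers tending to zero is
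eventually zero. It yields the exact multiplicity and corrects the statement of
the classification. We also shorten the proofs of two companion theorems on
cubic vertex-transitive graphs.
\end{abstract}

\section{Introduction}

It is usually easier to exhibit an eigenvector of a graph than to show that it
spans its eigenspace. Suppose that a cubic graph consists of two $2$-regular
graphs joined by a perfect matching. The vector equal to $1$ on one side and to
$-1$ on the other is an eigenvector for the eigenvalue $1$. We would like to
know when this eigenvalue is \emph{simple}, that is, has multiplicity one.

Guo and Mohar \cite{GM} met this question in their study of simple eigenvalues
of cubic vertex-transitive graphs. They treated the generalized Petersen graphs
$P(n,k)$, whose spectrum had been computed by Gera and St\u{a}nic\u{a}
\cite{GS}, and the truncations $T_m$ of certain regular embeddings of $K_{m,m}$.
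Both families lead to the equation
\begin{equation}\label{eq:cos}
  \cos x+\cos y=2\cos x\cos y
\end{equation}
in rational multiples of $\pi$, and this is where the difficulty lies. In
\cite{GM} the equation is turned into a linear relation among four cosines. It
is then compared, in several cases and subcases, with the classification of such
relations by Conway and Jones \cite[Theorem~7]{CJ}. Similar equations arise for
nut graphs \cite{BDF} and for perfect colourings of $P(n,k)$ \cite{Ka}, where
they are handled using the irreducibility of the cyclotomic polynomials.

In this paper, we replace the theorem of Conway and Jones and the case analysis
by two inequalities and a limit. The main theorem is that \emph{$1$ is a simple
eigenvalue of $P(n,k)$ except when $4\mid n$ and $k$ is odd, or $5\mid n$ and
$k\equiv\pm2\pmod 5$; the first exception adds $2$ to the multiplicity and the
second adds $4$.} For example, the multiplicity is $3$ for the cube $P(4,1)$, it
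is $5$ for the Petersen graph $P(5,2)$, and it is $7$ for $P(20,3)$. This is the
classification in \cite[Theorem~6.8]{GM}, with a necessary correction that we
explain after the proof. (Statement numbers and comparisons refer to the arXiv
version of \cite{GM} dated December 16, 2022.)

Two of our ingredients are borrowed. The simultaneous diagonalization of the
blocks of the adjacency matrix comes from \cite{GS} and is also used in
\cite{GM}. Identifying algebraic integers by means of an integer polynomial that
is small on all their conjugates is a classical idea, going back to Kronecker
\cite{Kr} and Fekete \cite{Fe}. We use it in a form that mentions only integer
vectors. The new observation is that the idea settles \eqref{eq:cos} at once if
it is applied to the common value of the two sides, which is confined to a short
interval and one further point.

We proceed as follows. In Section~\ref{sec:bip}, we shorten the proof of the
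theorem of Guo and Mohar that a cubic vertex-transitive graph with simple
eigenvalues $1$ and $-1$ is bipartite; nothing later depends on this section.
In Section~\ref{sec:match}, we prove the one lemma needed for the main theorem.
In Section~\ref{sec:families}, we apply it to $P(n,k)$ and to $T_m$. No result
of the papers cited is assumed in the proofs.

\section{Vertex-transitive graphs with simple eigenvalues $1$ and $-1$}
\label{sec:bip}

Let $X$ be a vertex-transitive graph with adjacency matrix $A$. Call
$\Zw\in\{1,-1\}^{V(X)}$ a \emph{sign vector} if every automorphism of $X$ maps
$\Zw$ to $\pm\Zw$. An automorphism preserves eigenspaces and lengths, so it maps
a real eigenvector $\Zv$ of a simple eigenvalue to $\pm\Zv$. By transitivity,
$\Zv$ is then a multiple of a sign vector, as Petersdorf and Sachs \cite{PS}
observed. In the other direction, every sign vector $\Zw$ is an eigenvector:
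the function $x\mapsto\Zw(x)\,(A\Zw)(x)$ is invariant under automorphisms, so it
is a constant $\mu$, and $A\Zw=\mu\Zw$.

The bipartition below is the one found in \cite{GM}. Viewing it as a product of
sign vectors removes the need for equitable partitions and quotient matrices.

\begin{theorem}[Guo and Mohar {\cite[Theorem 3.1]{GM}}]
A cubic vertex-transitive graph in which $1$ and $-1$ are simple eigenvalues is
bipartite.
\end{theorem}

\begin{proof}
Fix a vertex $x$ and take sign vectors $\Zv$ and $\Zu$ for the eigenvalues $1$
and $-1$, with $\Zv(x)=\Zu(x)=1$. Their entrywise product $\Zw$ is a sign
vector, so it is an eigenvector, say for $\mu$. On the neighbours of $x$,
suitably ordered, $\Zv$ is $(1,1,-1)$ and $\Zu$ is either $(1,-1,-1)$ or
$(-1,-1,1)$. Hence $\mu=1$ or $\mu=-3$. If $\mu=1$, then simplicity gives
$\Zw=\Zv$, so $\Zu$ is constant and has eigenvalue $3$, a contradiction. Thus
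$\mu=-3$, which means that $\Zw$ has opposite signs at the ends of every edge.
\end{proof}

\section{Matchings and eigenvectors}\label{sec:match}

We now drop the assumption of vertex-transitivity. Let $X$ be a cubic
(multi)graph with adjacency matrix
\begin{equation}\label{eq:block}
  A=\pmat{B&I\\ I&C},
\end{equation}
where $B$ and $C$ are commuting adjacency matrices of $2$-regular (multi)graphs
on $N$ vertices. Being real symmetric and commuting, $B$ and $C$ have a basis
$\Zz_1,\dots,\Zz_N$ of common eigenvectors in $\cx^N$. Fix any such basis and
write $B\Zz_j=\alpha_j\Zz_j$ and $C\Zz_j=\beta_j\Zz_j$. By $2$-regularity,
$\alpha_j,\beta_j\in[-2,2]$.

The matrix $A$ fixes a vector $(\Zx,\Zy)$ exactly when $\Zy=(I-B)\Zx$ and
$\Zx=(I-C)\Zy$. Eliminating $\Zy$, we see that the multiplicity of the
eigenvalue $1$ is the dimension of
\begin{equation}\label{eq:W}
  W=\ker(BC-B-C)
   =\operatorname{span}\{\Zz_j \mid \alpha_j+\beta_j=\alpha_j\beta_j\}.
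\end{equation}
Let $\sigma=2\cos\frac{2\pi}{5}=\frac{-1+\sqrt5}{2}$ and
$\tau=2\cos\frac{4\pi}{5}=\frac{-1-\sqrt5}{2}$; these are the roots of
$x^2+x-1$.

\begin{lemma}\label{lem:pairs}
We have $\alpha_j+\beta_j=\alpha_j\beta_j$ if and only if $(\alpha_j,\beta_j)$
is one of
\begin{equation}\label{eq:pairs}
  (2,2),\qquad (0,0),\qquad (\sigma,\tau),\qquad (\tau,\sigma).
\end{equation}
The number of such indices $j$ is the multiplicity of $1$ as an eigenvalue
of $X$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:W}, and each pair in \eqref{eq:pairs}
has equal sum and product. Conversely, for any $j$ with
$\alpha_j+\beta_j=\alpha_j\beta_j$, let $t_j$ denote this common value. Then
$t_j\le4$ and
\[
  t_j(t_j-4)=(\alpha_j-\beta_j)^2\ge0,\qquad
  3t_j+4=(\alpha_j+2)(\beta_j+2)\ge0 .
\]
So either $t_j=4$, or else $-\frac43\le t_j\le0$ and hence
$|t_j^2+t_j|\le\frac49$. Either way, the polynomials
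\[
  p_r(t)=(t-4)(t^2+t)^r
\]
satisfy $p_r(t_j)\to0$ as $r\to\infty$. Since $p_r(B+C)\Zz_j=p_r(t_j)\Zz_j$ and
these vectors $\Zz_j$ span $W$, we have $p_r(B+C)\Zx\to0$ for every $\Zx\in W$.

As the kernel of an integer matrix, $W$ has a basis of integer vectors. For
$\Zx$ in this basis, the vectors $p_r(B+C)\Zx$ have integer entries and tend to
$0$, so they are eventually $0$. Thus, for large $r$, the matrix $p_r(B+C)$
vanishes on $W$. Applying it to $\Zz_j$ gives $p_r(t_j)=0$, so
$t_j\in\{4,0,-1\}$. Accordingly,
$(x-\alpha_j)(x-\beta_j)=x^2-t_jx+t_j$ is $(x-2)^2$, $x^2$ or $x^2+x-1$.
\end{proof}

\section{Families of graphs}\label{sec:families}

It remains to count how often the pairs \eqref{eq:pairs} occur. For an $n$th
root of unity $\omega$, let $\Zz_\omega=(\omega^j)_{j\in\ints_n}$ and
$c(\omega)=\omega+\omega^{-1}$. The $n$ vectors $\Zz_\omega$ form a basis of
eigenvectors of the $n$-cycle, with eigenvalues $c(\omega)$. The number
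$c(\omega)$ determines $\omega$ up to inversion. Hence, with
$\zeta=e^{2\pi{\rm i}/5}$,
\begin{equation}\label{eq:values}
  c(\omega)=2,\ 0,\ \sigma,\ \tau
  \quad\text{exactly when}\quad
  \omega=1,\ \pm{\rm i},\ \zeta^{\pm1},\ \zeta^{\pm2},
  \quad\text{respectively.}
\end{equation}
We write $[S]$ for $1$ if the statement $S$ is true and for $0$ otherwise.

\subsection{Generalized Petersen graphs}

Let $n\ge3$ and $1\le k<n$. The \emph{generalized Petersen graph} $P(n,k)$ has
vertices $a_j,b_j$ and edges $a_ja_{j+1}$, $a_jb_j$ and $b_jb_{j+k}$, for
$j\in\ints_n$. (If $k=n/2$, the edges of the last kind are double, so the graph
is still cubic.)

\begin{theorem}\label{thm:main}
The multiplicity of $1$ as an eigenvalue of $P(n,k)$ is
\[
  1+2\,[\,4\mid n\text{ and $k$ is odd}\,]
   +4\,[\,5\mid n\text{ and }k\equiv\pm2\ (\mathrm{mod}\ 5)\,].
\]
In particular, $1$ is a simple eigenvalue if and only if both of the following
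hold:
\begin{enumerate}[\rm (a)]
\item $4\nmid n$ or $k$ is even;
\item $5\nmid n$ or $k\not\equiv\pm2\pmod5$.
\end{enumerate}
\end{theorem}

\begin{proof}
The adjacency matrix has the form \eqref{eq:block}, where
$B\Zz_\omega=c(\omega)\Zz_\omega$ and $C\Zz_\omega=c(\omega^k)\Zz_\omega$ for
every $n$th root of unity $\omega$; in particular, $B$ and $C$ commute. By
Lemma~\ref{lem:pairs}, we must count the $\omega$ for which
$(c(\omega),c(\omega^k))$ appears in \eqref{eq:pairs}. We read these off from
\eqref{eq:values}.

The pair $(2,2)$ occurs just for $\omega=1$. The pair $(0,0)$ occurs when
$\omega,\omega^k\in\{{\rm i},-{\rm i}\}$. This gives two values of $\omega$ if
$4\mid n$ and $k$ is odd, and none otherwise. One of $(\sigma,\tau)$ and
$(\tau,\sigma)$ occurs when $\omega$ has order $5$ and $\omega^k=\omega^{\pm2}$.
This gives four values if $5\mid n$ and $k\equiv\pm2\pmod5$, and none otherwise.
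\end{proof}

We now compare this with \cite[Theorem~6.8]{GM}. The criterion printed there is
that at least one of three conditions holds: (i)~$4\nmid n$ and $5\nmid n$;
(ii)~$4\mid n$ and $k$ is even; (iii)~$5\mid n$ and $k\notin\{2,3,n-3,n-2\}$.
Conditions (a) and (b) imply this criterion, so Theorem~\ref{thm:main} shows
that it is necessary. To make it sufficient, one must impose the restrictions at
$4$ and at $5$ simultaneously, and read $k$ modulo $5$. Indeed, $P(20,2)$
satisfies (ii) and $P(25,7)$ satisfies (iii), yet $1$ has multiplicity $5$ in
both. One can also see directly that it is not simple: reducing subscripts
modulo $5$ is a covering map from either graph onto the Petersen graph, whose
five-dimensional eigenspace for $1$ lifts to the cover.

\subsection{Truncations of regular embeddings of $K_{m,m}$}

Let $m\ge3$. The graph $T_m$ has vertices $v_{i,j},w_{i,j}$ and edges
$v_{i,j}v_{i,j+1}$, $w_{i,j}w_{i,j+1}$ and $v_{i,j}w_{j,i}$, for
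$i,j\in\ints_m$. The same lemma gives the second classification of Guo and Mohar
\cite[Theorem~6.11]{GM}.

\begin{theorem}\label{thm:Tm}
The multiplicity of $1$ as an eigenvalue of $T_m$ is
$1+4\,[\,4\mid m\,]+8\,[\,5\mid m\,]$. In particular, $1$ is a simple eigenvalue
if and only if $m$ is divisible by neither $4$ nor $5$.
\end{theorem}

\begin{proof}
Give both $v_{i,j}$ and $w_{j,i}$ the index $(i,j)$. The adjacency matrix then
has the form \eqref{eq:block} with the commuting blocks $B=I\otimes D$ and
$C=D\otimes I$, where $D$ is the adjacency matrix of the $m$-cycle. As $\omega$
and $\eta$ range over the $m$th roots of unity, the vectors
$\Zz_\eta\otimes\Zz_\omega$ form a basis of common eigenvectors, with eigenvalue
pairs $(c(\omega),c(\eta))$. By \eqref{eq:values}, the pair $(2,2)$ occurs once,
the pair $(0,0)$ occurs $4\,[\,4\mid m\,]$ times, and each of $(\sigma,\tau)$
and $(\tau,\sigma)$ occurs $4\,[\,5\mid m\,]$ times. Now apply
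Lemma~\ref{lem:pairs}.
\end{proof}

\appendix
\section{The cosine equation}

Our proofs did not need the solution of \eqref{eq:cos} obtained in
\cite[Appendix~A]{GM}. We recover it as a consequence.

\begin{corollary}
Rational multiples $x,y$ of $\pi$ satisfy \eqref{eq:cos} if and only if
$(2\cos x,2\cos y)$ is one of the four pairs in \eqref{eq:pairs}.
\end{corollary}

\begin{proof}
Choose $m\ge3$ so that $e^{{\rm i}x}$ and $e^{{\rm i}y}$ are $m$th roots of
unity. Then $(2\cos x,2\cos y)$ is one of the eigenvalue pairs in the proof of
Theorem~\ref{thm:Tm}, and \eqref{eq:cos} says that its sum equals its product.
Lemma~\ref{lem:pairs} gives the claim.
\end{proof}

\end{document}
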